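\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Lf}{\|f\|_{\mathbf{Lip}}}
\newcommand{\osc}{\mathrm{osc}_{\Omega}f}
\newcommand{\Llow}{\underline{\mathbf{\Lambda}}}
\newcommand{\Lup}{\overline{\mathbf{\Lambda}}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the convergence rate in superquadratic Hamilton--Jacobi equations with state constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
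We give a short proof of the $\mathcal{O}(\ve^{1/2})$ vanishing viscosity estimate of Dutta, Nguyen and Tu for the equation $\lambda u+|Du|^p=f$, $p>2$, with state constraints. Both bounds come from a single doubling of variables, in which the penalization is finite only on a small ball. No comparison theorem or regularity estimate is used. The argument applies to every Lipschitz $f$, and so it also gives the upper bound that those authors left open. Their improved rate for semiconcave data is recovered with a smaller constant.

\medskip
{\footnotesize
\noindent{\bf Keywords.} Vanishing viscosity, state constraints, superquadratic Hamiltonians, doubling of variables

\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 35B25, 35D40, 35F21, 49L25\par}
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded open set with $\mathcal{C}^2$ boundary, and fix $p>2$ and $\lambda>0$. Given $f\in\mathbf{Lip}(\Ob)$, we compare the solution $u$ of the state-constraint problem
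\begin{equation}\label{HJ0}
\begin{cases}
\lambda u+|Du|^p~=~f &\quad\text{in }\Omega,\\[1mm]
\lambda u+|Du|^p~\geq~f &\quad\text{on }\partial\Omega,
\end{cases}
\end{equation}
with the solution $u^\ve$ of its viscous approximation
\begin{equation}\label{HJe}
\begin{cases}
\lambda u^\ve+|Du^\ve|^p-\ve\Delta u^\ve~=~f &\quad\text{in }\Omega,\\[1mm]
\lambda u^\ve+|Du^\ve|^p-\ve\Delta u^\ve~\geq~f &\quad\text{on }\partial\Omega.
\end{cases}
\end{equation}
Each problem has a unique viscosity solution in $\mathcal{C}(\Ob)$; see \cite{CDL,Soner} for \eqref{HJ0} and \cite{LL,TT} for \eqref{HJe}. Moreover, $u^\ve\in\mathcal{C}^2(\Omega)$, and $u$ is the value function
\begin{equation}\label{OC}
u(x)~=~\inf\left\{\int_0^\infty e^{-\lambda t}\big(c_p|\dot\gamma|^q+f(\gamma)\big)\,dt~:~\gamma\in\mathcal{AC}([0,\infty);\Ob),~\gamma(0)=x\right\},
\end{equation}
where $q=p/(p-1)$ and $c_p=(p-1)p^{-q}$. These last two facts will be used only for semiconcave data.

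For $1<p\leq 2$, the function $u^\ve$ blows up on $\partial\Omega$, and Han and Tu \cite{HT} proved an interior rate $\mathcal{O}(\ve^{1/2})$ for nonnegative data vanishing on the boundary. For $p>2$, Dutta, Nguyen and Tu \cite[Theorem 1.1]{DNT} proved that $u^\ve-u\geq -C\ve^{1/2}$ for all Lipschitz $f$, and that $u^\ve-u\leq C\ve^{1/2}$ if in addition $f\geq 0$ and $f=0$ on $\partial\Omega$. Theirs is the only earlier proof known to us. Its lower bound uses an auxiliary problem on a larger domain, a sup-convolution, the boundary behavior of $u^\ve$, and a change of variables. Its upper bound uses a second-order comparison theorem, a local gradient estimate, a barrier for constant data, a doubling of variables, and an approximation of $f$ by compactly supported functions.

We replace all of these steps by one application of the definition of viscosity solution, which needs no condition on the sign or the boundary values of $f$.

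\begin{theorem}\label{main}
Let $p>2$ and $\lambda>0$, let $\Omega\subset\R^n$ be a bounded open set with $\mathcal{C}^2$ boundary, and let $f\in\mathbf{Lip}(\Ob)$. Then
\begin{align}
\min_{\Ob}\,(u^\ve-u)~&\geq~-\frac{\Llow}{\lambda}\cdot\ve^{1/2}\qquad\text{for all }\ve>0,\label{low}\\[1mm]
\max_{\Ob}\,(u^\ve-u)~&\leq~\phantom{-}\frac{\Lup}{\lambda}\cdot\ve^{1/2}\qquad\text{for all }\ve\in(0,1].\label{up}
\end{align}
\end{theorem}

The constants are written out in Propositions \ref{prop:low} and \ref{prop:up}. The first depends only on $p,n,f,\Omega$. The second also contains a term linear in $\lambda$, as it does in \cite[Proposition 3.2]{DNT}. The statement in \cite{DNT} does not restrict $\ve$ in the upper bound, but its proof takes $\ve$ small. Remark \ref{rem} shows that \eqref{up} extends to any bounded range of $\ve$, and that it cannot hold uniformly as $\ve\to\infty$ or $\lambda\to\infty$, even for $f\equiv0$. For general Lipschitz data, \eqref{up} was stated as an open problem in \cite{DNT} and is, to our knowledge, new.

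The idea of the proof is the following. The subsolution inequality is not available on $\partial\Omega$, so one of the two doubled variables has to be kept off the boundary. Let $\nu$ extend the inner normal and let $\delta$ be of order $\ve^{1/2}$. We compare $u^\ve(x)$ with $u(y)$ only for
\[
x\in B_\delta\big(y+\delta\nu(y)\big)\quad\text{(upper bound)},\qquad\quad x\in B_\delta\big(y-\delta\nu(y)\big)\quad\text{(lower bound)}.
\]
When $y\in\partial\Omega$, these are the interior and exterior tangent balls at $y$. The first condition forces $x\in\Omega$ and the second forces $y\in\Omega$, as required in each case. We impose them through a penalization $\psi$ that blows up at the edge of the ball and satisfies $\Delta\psi\leq C(1+|D\psi|^p)$, so that the Hamiltonian absorbs the viscous term. Since
\[
\alpha_p~\doteq~\frac{p-2}{p-1}~>~0,
\]
one can take $\psi$ bounded up to an arbitrarily small logarithmic term. This is why the estimate holds up to the boundary.

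The ingredients have well-known antecedents. Error estimates by doubling of variables go back to Crandall and Lions \cite{CL}. The inward shift of one variable comes from the comparison arguments of Soner \cite{Soner} and Capuzzo-Dolcetta and Lions \cite{CDL}. Barriers with exponent $\alpha_p$ appear in Lasry and Lions \cite{LL}, and were used on small balls by Capuzzo-Dolcetta, Leoni and Porretta \cite{CDLP} and Barles \cite{Barles} to prove H\"older estimates. Test functions that blow up on a boundary are used in \cite{AT,LL}. What we add is the use of such a barrier, placed on a shifted ball, as the penalization itself.

For completeness, we also give a direct proof of the second theorem of \cite{DNT}, with the constant $2^{\alpha_p}/\alpha_p$ lowered to $1/\alpha_p$.

\begin{theorem}\label{semi}
In the setting of Theorem \ref{main}, suppose that $f$ is nonnegative, semiconcave, and compactly supported in $\Omega$. Then, for all small $\ve>0$,
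\begin{equation}\label{semi-est}
\max_{\Ob}\,(u^\ve-u)~\leq~\left(\frac1\lambda+\frac1{\alpha_p}\right)\cdot\ve^{1-\frac{\alpha_p}{2}}.
\end{equation}
\end{theorem}

The exponent in \eqref{semi-est} is optimal, again by Remark \ref{rem}. Among related recent results, Nikitin \cite{Nikitin} determines the boundary asymptotics of $Du^\ve$ for fixed $\ve$. Vanishing viscosity rates are studied in \cite{CD,CG} for convex Hamiltonians in the absence of a boundary, and in \cite{Goffi} under Neumann conditions.

Section \ref{sec2} constructs $\nu$ and $\psi$ and records some elementary bounds on the solutions. In Section \ref{sec3}, we carry out the doubling of variables and read off the two bounds of Theorem \ref{main}. Theorem \ref{semi} is proved separately in Subsection \ref{sec:semi}.

\section{Tangent balls and viscosity solutions}\label{sec2}

We write $B_r(x)$ for the open ball, $s^+=\max\{s,0\}$, $\Lf$ for the Lipschitz constant of $f$, and $\osc=\max_{\Ob}f-\min_{\Ob}f$.

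\subsection{Tangent balls and the penalization}

Let $d(x)$ be the distance from $x\in\Ob$ to $\partial\Omega$. We use the standard tubular neighborhood of a compact $\mathcal{C}^2$ boundary (see \cite[Section 14.6]{GT}). There is $r>0$ such that $d$ is $\mathcal{C}^2$ with $|Dd|=1$ on $\{d\leq 2r\}$, and such that for every $s\in(0,r]$,
\begin{align}
&y+sDd(y)\in\Omega\quad\text{and}\quad d\big(y+sDd(y)\big)=d(y)+s &&\text{if }y\in\Ob,~d(y)\leq r,\label{int}\\
&B_s\big(y-sDd(y)\big)\cap\Ob=\emptyset &&\text{if }y\in\partial\Omega.\label{ext}
\end{align}
Define $\nu\in\mathcal{C}^1(\Ob;\R^n)$ and $\delta_\Omega>0$ by
\begin{equation}\label{nu}
\nu~\doteq~\begin{cases}(1-d/r)^2\,Dd&\text{if }d<r,\\ 0&\text{if }d\geq r,\end{cases}
\qquad\quad
\delta_\Omega~\doteq~\min\left\{\frac r2\,,~\frac{1}{4p\|D\nu\|_\infty}\right\},
\end{equation}
where matrices carry the operator norm. Note that $|\nu|<1$ in $\Omega$ and $|\nu|=1$ on $\partial\Omega$.

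\begin{lemma}\label{balls}
Let $0<\delta\leq\delta_\Omega$ and $x,y\in\Ob$.
\begin{itemize}
\item[(i)] If $x\in B_\delta(y+\delta\nu(y))$, then $x\in\Omega$.
\item[(ii)] If $x\in B_\delta(y-\delta\nu(y))$, then $y\in\Omega$.
\end{itemize}
\end{lemma}
\pf Part (ii) follows from \eqref{ext}. For (i), it suffices to show that $d(y+\delta\nu(y))\geq\delta$. This is clear if $d(y)\geq r$. Otherwise, \eqref{int} gives
\[
d\big(y+\delta\nu(y)\big)~=~d(y)+\delta\left(1-\frac{d(y)}r\right)^2~\geq~\delta+\left(1-\frac{2\delta}r\right)d(y)~\geq~\delta,
\]
because $\delta\leq r/2$.\eop

For $\eta\in(0,1]$, define
\begin{equation}\label{psi}
\psi_\eta(z)~\doteq~\frac{1-(1-|z|^2)^{\alpha_p}}{\alpha_p}-\eta\log\big(1-|z|^2\big),\qquad z\in B_1(0).
\end{equation}
This function is smooth, even and nonnegative, and it tends to $+\infty$ as $|z|\to1$. On the other hand,
\begin{equation}\label{psi-lim}
\lim_{\eta\to0^+}\psi_\eta(z)~\leq~\frac1{\alpha_p}\qquad\text{for each }z\in B_1(0).
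\end{equation}

\begin{lemma}\label{pen}
For every $\eta\in(0,1]$, one has $\Delta\psi_\eta\leq16n\,(1+|D\psi_\eta|^p)$ in $B_1(0)$.
\end{lemma}
\pf Set $t=1-|z|^2$ and $h(t)=t^{-1/(p-1)}+\eta/t$. Since $-h'\leq h/t$, we have
\[
D\psi_\eta~=~2hz,\qquad \Delta\psi_\eta~=~2nh-4(1-t)h'~\leq~4n\cdot\frac ht.
\]
If $|z|\leq1/2$, then $h/t\leq2/t^2\leq4$. If $|z|\geq1/2$, then $1/t\leq h^{p-1}$ gives $h/t\leq h^p\leq|D\psi_\eta|^p$.\eop

\subsection{Viscosity solutions and elementary bounds}

In this subsection $\ve\geq0$, and $u^0\doteq u$. A test function at $x_0\in\Ob$ is a function of class $\mathcal{C}^2$ (of class $\mathcal{C}^1$ if $\ve=0$) on a neighborhood of $x_0$ in $\Ob$. Local extrema are taken relative to $\Ob$.

\begin{definition}\label{def}
A function $u^\ve\in\mathcal{C}(\Ob)$ is a viscosity solution of \eqref{HJe} if, for every test function $\varphi$ at a point $x_0$, the quantity
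\[
\lambda u^\ve(x_0)+|D\varphi(x_0)|^p-\ve\Delta\varphi(x_0)-f(x_0)
\]
is nonpositive when $x_0\in\Omega$ is a local maximum point of $u^\ve-\varphi$, and nonnegative when $x_0\in\Ob$ is a local minimum point of $u^\ve-\varphi$.
\end{definition}

Applying the definition at a global minimum point of $u^\ve-\varphi$, we see that for $\varphi\in\mathcal{C}^2(\Ob)$,
\begin{equation}\label{smooth}
\lambda\varphi+|D\varphi|^p-\ve\Delta\varphi~\leq~f\quad\text{on }\Ob\qquad\Longrightarrow\qquad\varphi~\leq~u^\ve\quad\text{on }\Ob.
\end{equation}

\begin{lemma}\label{elem}
On $\Ob$, one has $\lambda u^\ve\geq\min_{\Ob}f$ for all $\ve\geq0$, and
\[
0~\leq~f-\lambda u~\leq~\min\big\{\osc,~(\Lf/\lambda)^p\big\}.
\]
\end{lemma}
\pf Taking $\varphi\equiv\lambda^{-1}\min_{\Ob}f$ in \eqref{smooth} gives the first claim, and hence $f-\lambda u\leq\osc$. The inequality $\lambda u\leq f$ holds at every point of $\Omega$ where a test function touches $u$ from above, and such points are dense. Finally, extend $f$ to $\R^n$ with the same Lipschitz constant and mollify it. For each $s>0$, this gives a smooth $f_s$ with $|Df_s|\leq\Lf$ and $|f_s-f|\leq s$. Apply \eqref{smooth} with $\ve=0$ and $\lambda\varphi=f_s-s-(\Lf/\lambda)^p$, and let $s\to0^+$.\eop

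The bound by $(\Lf/\lambda)^p$ serves only to keep $\Llow$ independent of $\lambda$ when $\lambda$ is large.

\section{Estimates of $u^\ve-u$}\label{sec3}

We first do the computation common to both halves of Theorem \ref{main}. The sign $\sigma=-1$ will give the lower bound, and $\sigma=1$ the upper bound.

\subsection{Doubling of variables}

Fix $\ve,\eta\in(0,1]$, $K>0$ and $\sigma\in\{-1,1\}$. Set $\delta\doteq\delta_\Omega\sqrt\ve$ and
\[
\Phi(x,y)~\doteq~\sigma\big(u^\ve(x)-u(y)\big)-K\delta\,\psi_\eta\big(z(x,y)\big),\qquad z(x,y)~\doteq~\sigma\,\frac{x-y}{\delta}-\nu(y).
\]
The function $\Phi$ is defined where $|z(x,y)|<1$, that is, on
\[
\mathcal{D}~\doteq~\big\{(x,y)\in\Ob\times\Ob~:~x\in B_\delta\big(y+\sigma\delta\nu(y)\big)\big\}.
\]
This set is relatively open in $\Ob\times\Ob$, and it contains $(x,x)$ for every $x\in\Omega$. Since $u^\ve$ and $u$ are bounded, $\Phi\to-\infty$ as $|z|\to1$. Hence $\Phi$ attains its maximum at some $(\bar x,\bar y)\in\mathcal{D}$, and $|\bar x-\bar y|\leq2\delta$. With $\bar z=z(\bar x,\bar y)$, put
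\[
\xi~\doteq~KD\psi_\eta(\bar z),\qquad \zeta~\doteq~\xi+\sigma\delta\,D\nu(\bar y)^{T}\xi,\qquad V~\doteq~\frac{\ve K}{\delta}\,\Delta\psi_\eta(\bar z).
\]

We test $u^\ve$ at $\bar x$ with the smooth function $\sigma K\delta\,\psi_\eta(z(\cdot,\bar y))$, whose gradient there is $\xi$ and whose Laplacian is $\sigma V/\ve$. We test $u$ at $\bar y$ with the $\mathcal{C}^1$ function $-\sigma K\delta\,\psi_\eta(z(\bar x,\cdot))$, whose gradient there is $\zeta$. The subsolution inequality is needed at $\bar x$ if $\sigma=1$, and at $\bar y$ if $\sigma=-1$. In both cases that point lies in $\Omega$, by Lemma \ref{balls}. Thus Definition \ref{def} gives
\begin{align}
\lambda u^\ve(\bar x)+|\xi|^p-V&\leq f(\bar x), & \lambda u(\bar y)+|\zeta|^p&\geq f(\bar y) &&\text{if }\sigma=1,\label{plus}\\
\lambda u^\ve(\bar x)+|\xi|^p+V&\geq f(\bar x), & \lambda u(\bar y)+|\zeta|^p&\leq f(\bar y) &&\text{if }\sigma=-1.\label{minus}
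\end{align}

By \eqref{nu}, $|\zeta-\xi|\leq a|\xi|$ with $a=\sqrt\ve/(4p)$. Moreover, $(1-a)^p\geq1-pa$ and $(1+a)^p\leq e^{pa}\leq1+2pa$. Together with Lemma \ref{pen}, this yields
\begin{equation}\label{errors}
\big||\zeta|^p-|\xi|^p\big|~\leq~\frac{\sqrt\ve}{2}\,|\xi|^p,\qquad\quad V~\leq~\frac{16nK}{\delta_\Omega}\left(1+\frac{|\xi|^p}{K^p}\right)\sqrt\ve.
\end{equation}
For $x\in\Omega$, we have $\Phi(x,x)\leq\Phi(\bar x,\bar y)\leq\sigma(u^\ve(\bar x)-u(\bar y))$. We bound the last term by subtracting the two inequalities in \eqref{plus} or \eqref{minus}, and obtain
\begin{equation}\label{key}
\sigma\lambda\big(u^\ve(x)-u(x)\big)~\leq~\left(\lambda K\delta_\Omega\,\psi_\eta(\nu(x))+2\delta_\Omega\Lf+\frac{|\xi|^p}{2}\right)\sqrt\ve+V.
\end{equation}
It remains to bound $|\xi|$ independently of $\ve$ and $\eta$. In each case, the subsolution inequality does this.

\subsection{Lower bound for Lipschitz data}

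\begin{proposition}\label{prop:low}
Estimate \eqref{low} holds with
\[
\Llow~\doteq~\left(2+\frac1{\alpha_p}\right)\delta_\Omega\Lf+\osc+\frac{48n}{\delta_\Omega}\,(\osc)^{1/p}.
\]
\end{proposition}
\pf Lemma \ref{elem} gives $\lambda(u-u^\ve)\leq\osc$, which suffices if $\ve>1$ or if $f$ is constant. Otherwise, take $\sigma=-1$ and $K=\min\{(\osc)^{1/p},\Lf/\lambda\}>0$. By \eqref{errors}, \eqref{minus} and Lemma \ref{elem},
\[
\frac{|\xi|^p}{2}~\leq~|\zeta|^p~\leq~f(\bar y)-\lambda u(\bar y)~\leq~K^p,\qquad\text{and so}\qquad V~\leq~\frac{48nK}{\delta_\Omega}\sqrt\ve.
\]
Insert these bounds in \eqref{key} and let $\eta\to0^+$ with $x$ fixed. By \eqref{psi-lim} and the choice of $K$, we get $\lambda(u-u^\ve)\leq\Llow\sqrt\ve$ in $\Omega$, and by continuity on $\Ob$.\eop

\subsection{Upper bound for Lipschitz data}

\begin{proposition}\label{prop:up}
Estimate \eqref{up} holds with
\[
\Lup~\doteq~2\delta_\Omega\Lf+2\,\osc+\frac32K^p+\frac{\lambda K\delta_\Omega}{\alpha_p},\qquad\text{where}\quad K~\doteq~\left(\frac{32n}{\delta_\Omega}\right)^{\frac1{p-1}}.
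\]
\end{proposition}
\pf Take $\sigma=1$ and this value of $K$, so that \eqref{errors} reads $V\leq\frac12(K^p+|\xi|^p)\sqrt\ve$. By \eqref{plus}, Lemma \ref{elem} and $\ve\leq1$,
\[
|\xi|^p~\leq~f(\bar x)-\lambda u^\ve(\bar x)+V~\leq~\osc+\frac{K^p+|\xi|^p}{2}.
\]
Hence $|\xi|^p\leq2\,\osc+K^p$ and $V\leq(\osc+K^p)\sqrt\ve$. Insert these bounds in \eqref{key} and let $\eta\to0^+$ with $x$ fixed. By \eqref{psi-lim}, we get $\lambda(u^\ve-u)\leq\Lup\sqrt\ve$ in $\Omega$, and by continuity on $\Ob$.\eop

This completes the proof of Theorem \ref{main}. From now on, we write
\[
\kappa~\doteq~1-\frac{\alpha_p}{2}~=~\frac{p}{2(p-1)}~\in~\left(\frac12,1\right).
\]

\begin{remark}\label{rem}\rm
Multiplying $u$ and $u^\ve$ by $\ve_0^{-1/(p-1)}$ replaces $(\ve,\lambda,f)$ with $(\ve/\ve_0,\lambda/\ve_0,\ve_0^{-q}f)$. Thus \eqref{up} holds on any interval $(0,\ve_0]$, with a constant depending on $\ve_0$.

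No more than this is true. Let $f\equiv0$, so that $u\equiv0$. After a translation, $\Ob\subset\{x_1\leq0\}$ and $0\in\partial\Omega$. The function
\[
\varphi(x)~=~\frac1\lambda\left(\frac{\lambda\ve}{2}\right)^{\kappa}\exp\left(x_1\sqrt{2\lambda/\ve}\right)
\]
satisfies $\ve\Delta\varphi=2\lambda\varphi$ and $|D\varphi|^p\leq\lambda\varphi$ on $\Ob$. By \eqref{smooth},
\[
\lambda\big(u^\ve(0)-u(0)\big)~\geq~(\lambda\ve/2)^{\kappa}\qquad\text{for all }\ve,\lambda>0.
\]
Since $\kappa>1/2$, no constant $\Lup$ can work in \eqref{up} for all $\ve>0$, or for all $\lambda>0$. The same example shows that the exponent in \eqref{semi-est} cannot be increased.
\end{remark}

\subsection{Upper bound for semiconcave data}\label{sec:semi}

Here semiconcavity means that $f-\frac{\mathbf{c}_f}{2}|x|^2$ is concave on every segment in $\Omega$, for some $\mathbf{c}_f\geq0$. As in \cite{DNT,HT}, we use the semiconcavity of $u$ in the interior and a barrier near the boundary. The stopping argument in Step 1 is that of \cite[Lemma 3.3]{DNT}. The barrier is defined through an ordinary differential equation, as in \cite[Section 2.3]{Barles}.

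\medskip
\noindent{\bf Proof of Theorem \ref{semi}.}
{\bf 1.} Extend $f$ by zero, so that $f-\frac{\mathbf{c}_f}{2}|x|^2$ is concave on $\R^n$. Stopping a curve when it first meets $\partial\Omega$ does not increase its cost in \eqref{OC}. The constraint can therefore be dropped:
\[
u(x)~=~\inf_{\gamma(0)=0}\int_0^\infty e^{-\lambda t}\big(c_p|\dot\gamma|^q+f(x+\gamma)\big)\,dt,\qquad x\in\Ob,
\]
where $\gamma$ now takes values in $\R^n$. Thus $u-\frac{\mathbf{c}_f}{2\lambda}|x|^2$ is an infimum of concave functions, and $u$ is semiconcave with constant $\mathbf{c}_f/\lambda$. By Lemma \ref{elem}, $u=0$ wherever $f=0$.

\medskip
\noindent{\bf 2.} Let $G$ be the maximal solution of
\[
G''~=~\kappa\,(1+|G'|^p),\qquad G(0)=G'(0)=0.
\]
It is even and convex on a bounded interval $(-R,R)$, and $G'(t)\to+\infty$ as $t\to R^-$. It extends continuously to $t=R$, with
\[
G(R)~=~\frac1\kappa\int_0^\infty\frac{h\,dh}{1+h^p}~\leq~\frac1\kappa\left(\frac12+\frac1{p-2}\right)~=~\frac1{\alpha_p}.
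\]
Take $\ve$ so small that $n\mathbf{c}_f\ve/\lambda\leq\ve^\kappa$, that $(R+2)\sqrt\ve\leq r$, and that
\[
f=0\quad\text{and}\quad\sqrt\ve\,|\Delta d|\leq1-\kappa\qquad\text{on }\big\{d\leq(R+2)\sqrt\ve\big\}.
\]

\medskip
\noindent{\bf 3.} For $s\in(0,\sqrt\ve)$, set $\tau\doteq R-(d-s)/\sqrt\ve$, and let $x_0$ maximize
\[
w~\doteq~u^\ve-u-\ve^\kappa G(\tau^+)\qquad\text{over }\{x\in\Omega:d(x)\geq s\}.
\]
Near $\{d=s\}$, the function $u$ vanishes and $u^\ve$ is $\mathcal{C}^2$, while $G$ has infinite slope at $R$. So $w$ increases as one leaves $\{d=s\}$ in the direction $Dd$, and therefore $d(x_0)>s$. There are two cases.

\begin{itemize}
\item If $\tau(x_0)<0$, then $u^\ve-u$ has a local maximum at $x_0$. Comparing second differences and using Step 1, we get $\Delta u^\ve(x_0)\leq n\mathbf{c}_f/\lambda$. Testing $u$ from below with $u^\ve$ then gives
\[
\lambda w(x_0)~=~\lambda\big(u^\ve(x_0)-u(x_0)\big)~\leq~\ve\Delta u^\ve(x_0)~\leq~\ve^\kappa.
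\]
\item If $\tau(x_0)\geq0$, then $u=f=0$ near $x_0$. Since $G(\tau)\geq G(\tau^+)$ near $x_0$, with equality at $x_0$, the function $u^\ve-\ve^\kappa G(\tau)$ has a local maximum there. Using $p(\kappa-\frac12)=\kappa$ and $|G'|\leq1+|G'|^p$, we obtain
\[
\lambda w(x_0)~\leq~\lambda u^\ve(x_0)~\leq~\ve^\kappa\big(G''-\sqrt\ve\,G'\Delta d-|G'|^p\big)~\leq~\ve^\kappa.
\]
\end{itemize}
In both cases $w\leq\ve^\kappa/\lambda$, and hence $u^\ve-u\leq(1/\lambda+1/\alpha_p)\,\ve^\kappa$ on $\{d\geq s\}$. Letting $s\to0^+$ and using continuity up to the boundary proves \eqref{semi-est}.\eop

\end{document}
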